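\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ww}{\omega}
\newcommand{\vv}{\overline{\omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Enumeration of Quaternary Hermitian Self-Dual Codes
of Every Length by Their Codewords of Weight 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every length, an explicit formula is obtained for the number of
inequivalent Hermitian self-dual codes over $GF(4)$ of minimum weight at
least 4 whose codewords of weight 4 span a prescribed subcode.
In particular, the numbers of inequivalent codes of minimum weight 2, 4,
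and at least 6 are determined for all lengths. These numbers were
previously known up to length 22, by exhaustive classification.
Both monomial equivalence and the weak equivalence which allows conjugation
are treated. It is also shown that only four indecomposable codes
can occur as components of this subcode when the self-dual code is spanned
by a generalized Hadamard matrix $H(\mu,3)$ with $\mu\equiv2\pmod 4$.
\end{abstract}

\section{Introduction}

Let $GF(4)=\{0,1,\ww,\vv\}$ and $\overline{a}=a^2$.
A linear code $C\subseteq GF(4)^n$ is {\em (Hermitian) self-dual} if
$C=C^\perp$, and {\em self-orthogonal} if $C\subseteq C^\perp$, with respect
to the form $a\cdot b=\sum a_i\overline{b_i}$. All weights in such a code
are even. Let $\cM_n$ be the group of monomial matrices of order $n$ over
$GF(4)$, and let $\gamma$ be the coordinatewise conjugation.
Codes in the same orbit of $\cM_n$ are {\em equivalent}, and codes in the
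same orbit of $\cM_n\cup\cM_n\gamma$ are {\em weakly equivalent}.

The self-dual codes of lengths up to 16 were classified in \cite{MOSW} and
\cite{CPS}. Harada, Lam, Munemasa and Tonchev \cite{HLMT} showed that there
are 245 inequivalent codes of length 18, of which 55, 159 and 31 have
minimum weight 2, 4 and at least 6, respectively, and that they form 230
weak equivalence classes. They used these codes to classify the generalized
Hadamard matrices $H(6,3)$. Harada and Munemasa \cite{HM} found the 3427
codes of length 20. Recently, Baek and Kim \cite{BK} classified the codes of
length 22, of which 377737 have minimum weight at least 6, as well as the
codes of length 24 and minimum weight 8.
Each of these counts was obtained by constructing all the codes in question.

In this paper, we determine the corresponding numbers for all lengths.
The codewords of weight 4 in a self-dual code of minimum weight at least 4
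span a direct sum of codes $d_4,d_6,d_8,\ldots,e_5,e_6,e_7,e_8$.
Our main result (Theorem~\ref{thm:main}) gives the exact number of
equivalence classes, and of weak equivalence classes, for every length and
every such direct sum. For codes with no codeword of weight 4, the
contributions of all components other than $d_4$ cancel, and a short formula
remains (Corollary~\ref{cor:d}). The formulas for length $n$ can be
evaluated in $\exp(O(\sqrt n))$ operations, while the number of classes is
$2^{n^2/4-O(n\log n)}$.
In Section~\ref{Sec:GH}, we sharpen the theorem of \cite{HLMT} on codes
spanned by generalized Hadamard matrices.
We count the codes without listing them, and we do not separate
minimum weight 6 from larger minimum weights. No computer calculation is used.

Several of our tools are borrowed. Hou \cite{Hou} applied Burnside's lemma
to the asymptotic enumeration of binary self-dual codes, and
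Hermitian self-dual codes fixed by certain monomial matrices were counted in
\cite{SJU}. King \cite{King} obtained the mass of the unimodular lattices with
a given root system by inverting a triangular system indexed by root systems.
To obtain numbers of classes instead of masses, we perform such an inversion
for each automorphism separately, as Hanlon \cite{Hanlon} did for partition
lattices, and then use P\'olya's cycle index of a wreath product.

\section{Hermitian modules and self-dual codes fixed by a monomial matrix}
\label{Sec:lin}

Throughout, $\ep\in\{0,1\}$. An element $g\in\cM_n\gamma^\ep$ permutes the
coordinates. For each cycle, of length $\ell$ say, choose a vector $e$ of
weight 1 supported in it. Then $eg^\ell=\alpha e$ with $\alpha\in GF(4)^*$.
We call the resulting list of pairs $(\ell_i,\alpha_i)$ a {\em cycle type} of
$g$. The vectors $e,eg,\ldots,eg^{\ell-1}$ of all cycles form an orthonormal
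basis, so two elements of $\cM_n\gamma^\ep$ with a common cycle type are
conjugate under $\cM_n$. Hence we can define a linear functional $\Phi_\ep$
on the polynomials in indeterminates $p_{\ell,\alpha}$ by
\[
\Phi_\ep\Big(\prod_i p_{\ell_i,\alpha_i}\Big)
=\#\{C \mid C=C^\perp,\ Cg=C\},
\]
where $g\in\cM_n\gamma^\ep$ has cycle type $(\ell_i,\alpha_i)_i$ and
$n=\sum\ell_i$. This number is 0 for odd $n$, and $\Phi_\ep(1)=1$.
We evaluate $\Phi_0$ in this section and $\Phi_1$ in the next.

For a partition $\lambda$ with conjugate partition $\lambda'$, define the
polynomial
\begin{equation}\label{eq:G}
G_\lambda(Q,u)=\sum_{\nu\subseteq\lambda}u^{|\nu|}\prod_{i\ge1}
Q^{\nu'_{i+1}(\lambda'_i-\nu'_i)}
\genfrac{[}{]}{0pt}{}{\lambda'_i-\nu'_{i+1}}{\nu'_i-\nu'_{i+1}}_Q ,
\end{equation}
where the brackets denote Gaussian binomial coefficients.
Let $O$ be a discrete valuation ring, or a quotient of one, with maximal ideal
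$\pi O$ and residue field of order $Q$. The module
$\bigoplus_i O/\pi^{\lambda_i}O$, with summands of lengths $\lambda_i$, is
said to have {\em type} $\lambda$.
By Birkhoff's formula (see \cite{Butler}), the coefficient of $u^j$ in
$G_\lambda(Q,u)$ is the number of its submodules of length $j$.
By duality, it has equally many submodules and quotients of any given type.

Suppose that $\lambda$ has largest part $k$, occurring $m$ times.
Let $\lambda^{(i)}$ be obtained by replacing one part $k$ by $k-i$, and let
$\lambda^-$ be obtained by deleting two parts $k$. Terms involving
$\lambda^{(2)}$ are to be omitted if $k=1$, and terms involving $\lambda^-$
if $m=1$.

\begin{lem}\label{lem:G}
$G_\lambda=(1+u)G_{\lambda^{(1)}}-uG_{\lambda^{(2)}}
+u^kQ^{|\lambda|-k}(1-Q^{1-m})G_{\lambda^-}$.
\end{lem}
\begin{proof}
It suffices to prove this when $Q$ is a prime power.
Let $V=Oe\oplus V'$ have type $\lambda$, where $e$ has order $\pi^k$. Put
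$v=\pi^{k-1}e$ and $J=\pi Oe\oplus V'$. By inclusion and exclusion, the
submodules which contain $v$ or lie in $J$ contribute the first two terms.

Any other submodule is $O(e+w)\oplus A$ for a unique submodule
$A\subseteq V'$ and a unique $w\in V'/A$, and $w$ is subject only to having
order $\pi^k$ in $V'/A$. By duality, we may count instead the pairs $(B,w)$,
where $B\subseteq V'$ is a submodule and $w\in B$ has order $\pi^k$, with
weight $u^{k+j}$, where $j$ is the length of $V'/B$.
There are $Q^{|\lambda|-k}(1-Q^{1-m})$ choices of $w\in V'$, and $V'/Ow$ has
type $\lambda^-$ for each of them. This gives the third term.
\end{proof}

The numbers in the next lemma also occur as local densities of Hermitian
forms (see \cite{Hir}, \cite[Section 3]{LZ}), and the substitution $Q=-q$ is
an instance of Ennola duality. We include a direct proof of the form we need.

\begin{lem}\label{lem:herm}
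Let $O$ be finite of characteristic $2$, with an involution $*$ acting
nontrivially on its residue field $GF(q^2)$. Let $V$ be a module of type
$\lambda$ with a nondegenerate symmetric $GF(2)$-bilinear form $b$ such that
$b(av,w)=b(v,a^*w)$ for $a\in O$. Then the number of submodules $L$ with
$L=L^\perp$ is $G_\lambda(-q,-1)$.
\end{lem}
\begin{proof}
We use induction on $|\lambda|$, the case $V=0$ being trivial.
We may replace $O$ by $O/\pi^kO$. Let $O_0$ be the fixed ring of $*$.
There is $\theta\in O$ with $\theta+\theta^*=1$, so the trace $a\mapsto a+a^*$
maps each ideal $I$ onto $I\cap O_0$. It follows that $|O_0|=q^k$ and, by
successive approximation, that the norm $O^\times\to O_0^\times$ is onto.
Composing the trace with a suitable functional, we get a linear map
$\tau:O\to GF(2)$ which is $*$-invariant and nonzero on the minimal ideal.
The rule $b(av,w)=\tau(aH(v,w))$ $(a\in O)$ defines a nondegenerate Hermitian
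form $H:V\times V\to O$, and submodules have the same annihilators under $b$
and $H$.

There are $v_1,v_2$ with $H(v_1,v_2)=\theta$, so $H(e,e)$ is a unit for some
$e\in\{v_1,v_2,v_1+v_2\}$. Then $V=Oe\perp V'$. Put $v=\pi^{k-1}e$, so that
$v^\perp=\pi Oe\oplus V'$. If $k=1$, no self-dual $L$ contains $v$. If
$k\ge2$, those containing $v$ correspond to the self-dual submodules of
$v^\perp/Ov$, which has type $\lambda^{(2)}$.

A self-dual $L$ does not contain $v$ if and only if it contains a vector
$x=e+w$ with $w\in V'$. It then contains $|L|/|O|=q^{|\lambda|-2k}$ such
vectors, and they satisfy $H(w,w)=H(e,e)$. Modulo $\pi$, the form $H$ on $V'$
has rank $m-1$. Thus $H(w,w)$ is a unit for a proportion
$(1-q^{-1})(1-(-q)^{1-m})$ of the vectors of $V'$. Since the norm is onto,
the $(q-1)q^{k-1}$ units of $O_0$ occur equally often. Hence the number of
vectors $x=e+w$ with $H(x,x)=0$ is
\[
q^{2|\lambda|-2k}\,q^{-k}\,(1-(-q)^{1-m}).
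\]
For each of them, the Gram matrix of $e,x$ is invertible, so
$x^\perp/Ox\cong(Oe+Ox)^\perp$ has type $\lambda^-$. Counting the pairs
$(x,L)$, we find that the required number $E_\lambda$ satisfies
\[
E_\lambda=E_{\lambda^{(2)}}+q^{|\lambda|-k}(1-(-q)^{1-m})E_{\lambda^-}.
\]
For even $|\lambda|$, this is the recurrence of Lemma~\ref{lem:G} at
$(Q,u)=(-q,-1)$. For odd $|\lambda|$, both recurrences give 0.
\end{proof}

For a monic irreducible $f\ne z$ in $GF(4)[z]$, let $f^\dagger$ be the monic
polynomial whose roots are the $\xi^{-2}$ with $f(\xi)=0$.

\begin{thm}\label{thm:lin}
Let $\lambda(f)$ be the partition formed by the nonzero multiplicities of $f$
in the polynomials $z^{\ell_i}+\alpha_i$. Then
\[
\Phi_0\Big(\prod_i p_{\ell_i,\alpha_i}\Big)=
\prod_{f=f^\dagger}G_{\lambda(f)}(-2^{\deg f},-1)
\prod_{\{f,f^\dagger\},\,f\ne f^\dagger}G_{\lambda(f)}(4^{\deg f},1).
\]
\end{thm}
\begin{proof}
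Let $z$ act as $g$. Then
$GF(4)^n\cong\bigoplus_i GF(4)[z]/(z^{\ell_i}+\alpha_i)$, and the $f$-primary
component $V_f$ has type $\lambda(f)$. It is orthogonal to every primary
component except $V_{f^\dagger}$. A fixed code is the sum of its primary
components $C_f$. It is self-dual if and only if $C_{f^\dagger}$ is the
annihilator of $C_f$ in $V_{f^\dagger}$ for all $f$.
If $f\ne f^\dagger$, then $C_f$ is an arbitrary submodule and determines
$C_{f^\dagger}$. If $f=f^\dagger$, apply Lemma~\ref{lem:herm} to the form
$\Tr(v\cdot w)$ and the involution $\ww\mapsto\vv$, $z\mapsto z^{-1}$.
\end{proof}

\section{Bilinear forms over $GF(2)$ and the weak equivalence}
\label{Sec:semi}

This section is needed only for the weak equivalence.
Let $W$ be a vector space with a nondegenerate bilinear form $\beta$, not
necessarily symmetric. Its {\em asymmetry} is the linear map $y$ defined by
$\beta(a,b)=\beta(by,a)$ (see \cite{Wall}). It is an isometry, and it maps the
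right annihilator of any subspace onto the left annihilator. Thus the two
annihilators of a $y$-invariant subspace coincide.
A {\em Lagrangian} is a subspace of dimension $\frac12\dim W$ on which $\beta$
vanishes. It equals both of its annihilators, so it is $y$-invariant.
The next lemma is a case of Shintani descent.

\begin{lem}\label{lem:descent}
Let $g:a\mapsto\overline{a}M$, where $M\in\cM_n$. Let $\mathbb{K}$ be an
algebraic closure of $GF(4)$, and put
\[
\varphi(a)=(a_1^2,\ldots,a_n^2)M,\qquad \beta(a,b)=a\overline{M}^Tb^T
\qquad(a,b\in\mathbb{K}^n).
\]
Then $\beta$ is a nondegenerate $GF(2)$-valued form on
$W=\{a\mid\varphi(a)=a\}$ with asymmetry $y=\overline{M}M=g^2$, and its
Lagrangians are in bijection with the self-dual codes fixed by $g$.
\end{lem}
\begin{proof}
By Lang's theorem, $\mathbb{K}^n=\mathbb{K}\otimes_{GF(2)}W$, and the subspaces
of $W$ correspond to the $\varphi$-invariant subspaces of $\mathbb{K}^n$.
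From $M\overline{M}^T=I$ we obtain
$\beta(\varphi(a),\varphi(b))=\beta(a,b)^2$ and
$\beta(b\overline{M}M,a)=\beta(a,b)$. This gives the first assertion.

We have $\varphi^2(a)=(a_1^4,\ldots,a_n^4)y$. A $\varphi$-invariant Lagrangian
of $\mathbb{K}^n$ is also $y$-invariant. Hence it is invariant under taking
fourth powers of the coordinates, and it is spanned by a unique code
$C\subseteq GF(4)^n$. On $GF(4)^n$ we have $\varphi=g$ and
$\beta(a,b)=a\cdot(bg)$. So the codes which arise are exactly those with
$Cg=C=C^\perp$.
\end{proof}

For $k=1,2,4,8,\ldots$, let $B_k$ be $GF(4^k)$ with the form $\Tr(a^2b)$, where
$\Tr$ is the trace to $GF(2)$. Its asymmetry $a\mapsto a^{1/4}$ is unipotent,
with two Jordan blocks of size $k$. Let $\Theta(r;c)$ be the number of
Lagrangians in the orthogonal sum of $c_k$ copies of $B_k$ for each $k$ and of
$r$ spaces of dimension 1, where $r$ is even. Put $c_k=0$ if $k$ is not a power
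of 2.

\begin{lem}\label{lem:theta}
Let $c_0=c_1$ if $r=0$, and $c_0=c_1+r/2-1$ if $r>0$. Then
\[
\Theta(r;c)=\prod_{i=1}^{c_0}(2^i+1)\sum_{j_2,j_4,j_6,\ldots}\
\prod_{k=2,4,6,\ldots}
\bigg(2^{\,j_k(h_k-2m_k)+j_k(3j_k+1-kj_k)/2}
\prod_{i=0}^{j_k-1}\frac{\sigma_k(m_k-i)}{2^{i+1}-1}\bigg).
\]
Here the sum is over the finitely supported sequences with $0\le j_k\le m_k$,
\[
m_k=\sum_{i\ge k}c_i-\sum_{i>k}j_i,\qquad
h_k=km_k+\sum_{1\le i<k}ic_i+\frac r2,\qquad
\chi_k=\prod_{i\ge k}(-1)^{c_i},
\]
and $\sigma_k(m)=(2^m-\chi_k)(2^{m-1}+\chi_k)$, except that
$\sigma_2(m)=(4^m-1)/2$ if $r>0$.
\end{lem}
\begin{proof}
We work with all spaces $(W,\beta)$ of even dimension over $GF(2)$ for which
$y$ is unipotent and every Jordan block has size 1 or even size. Put
$\eta=1+y$, $s=y+y^{-1}=\eta^2y^{-1}$ and $q_i(a)=\beta(as^i,a)$. Then
\begin{equation}\label{eq:q}
q_i(a+b)=q_i(a)+q_i(b)+\beta(as^i\eta,b),\qquad q_i(a\eta)=q_{i+1}(a).
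\end{equation}
Call $W$ {\em odd} if $q_0$ does not vanish on $\ker\eta$. The space in the
lemma is odd if and only if $r>0$.

For even $k\ge2$, the dimension of
\[
T_k=\ker\eta^k/(\ker\eta^{k-1}+(\ker\eta^{k+1})\eta)
\]
is the number of blocks of size $k$. On $\ker\eta^k$, the polar form of
$q_{k/2-1}$ is $\beta(a\eta^{k-1},b)$. It induces a nondegenerate alternating
form on $T_k$, because $(\ker\eta^k)^\perp=W\eta^k$.
If $k\ge4$, there is no block of size $k-1$, so
$\ker\eta^{k-1}=\ker\eta^{k-2}+(\ker\eta^k)\eta$, and $q_{k/2-1}$ vanishes on
this space by \eqref{eq:q}. The same fact for $k+2$ shows that $q_{k/2-1}$
vanishes on $(\ker\eta^{k+1})\eta$ for all even $k\ge2$. Thus, unless $k=2$ and
$W$ is odd, $q_{k/2-1}$ induces a nondegenerate quadratic form on $T_k$.
Its {\em sign} is $+1$ if it is hyperbolic and $-1$ otherwise. Signs are
multiplicative under orthogonal sums.

For $W=B_k$ with $k\ge2$, the sign of $T_k$ is $-1$. Indeed, let $b$ be the
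trace of $a$ to $GF(16)$. If $k\ge4$, then $s^{k/2-1}$ is the sum of the $y^j$
over the odd residues $j$ modulo $k$, so
\[
q_{k/2-1}(a)=\Tr(ab^8)=\Tr_{GF(16)/GF(2)}(b^9)=\Tr_{GF(16)/GF(2)}(b^3).
\]
The last expression is also valid for $k=2$. It equals 1 for 12 of the 16
values of $b$, so the plane $T_k$ is anisotropic.

Now suppose that $\eta^k=0$ with $k\ge2$ even, $\dim W=2h$ and $\dim T_k=2m$.
Call $x\notin\ker\eta^{k-1}$ {\em good} if $\beta$ vanishes on the
$y$-invariant subspace $X$ generated by $x$. The numbers
$\delta_j=\beta(xy^j,x)$ satisfy $\delta_j=\delta_{1-j}$, and $q_i(x)$ is
$\delta_{i+1}$ plus a linear combination of $\delta_1,\ldots,\delta_i$. So $x$
is good if and only if $q_i(x)=0$ for $0\le i<k/2$. We claim that the number of
good vectors is
\[
\sigma\, 2^{2h-2m-k/2+1},
\]
where $\sigma=(4^m-1)/2$ if $k=2$ and $W$ is odd, and otherwise
$\sigma=(2^m-\chi)(2^{m-1}+\chi)$ with $\chi$ the sign of $T_k$.
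In the first case, $q_0$ vanishes on half of each coset of $\ker\eta$.
In the second case, $\sigma$ is the number of nonzero singular classes in
$T_k$. Fix such a class, and choose $w$ with $\beta(x\eta^{k-1},w)=1$ for $x$ in
the class. For $0\le i\le k/2-2$, translation by $w\eta^{k-2i-2}$ preserves the
class. By \eqref{eq:q}, it changes $q_i(x)$ and preserves $q_{i'}(x)$ for
$i'>i$. So each of the remaining $k/2-1$ conditions halves the number of
vectors, and the claim follows.

Let $x$ be good and $\beta(x\eta^{k-1},w)=1$. Since $x,w$ span a nondegenerate
plane in $T_k$, they generate a nondegenerate $y$-invariant subspace $P$ with
two blocks of size $k$. The space $P$ is not odd, and its sign is $+1$ because
$x$ is singular. Hence $W'=P^\perp$ has two blocks of size $k$ fewer than $W$,
is odd exactly when $W$ is, and has the same signs. The Lagrangians containing
$x$ are the spaces $X\oplus L'$ with $L'$ a Lagrangian of $W'$.
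Let $\Lambda_j(W)$ be the number of Lagrangians whose image in $T_k$ has
dimension $j$. Counting pairs $(x,L)$ gives
\begin{equation}\label{eq:Lambda}
2^h(1-2^{-j})\Lambda_j(W)=\sum_{x\text{ good}}\Lambda_{j-1}(W')\qquad(j\ge1).
\end{equation}

Next, $\Lambda_0(W)$ is the number of Lagrangians of
$\ker\eta^{k-1}/W\eta^{k-1}$. The sum $W_0$ of the blocks of size $k$ in a
Jordan decomposition is nondegenerate, and this quotient is the orthogonal sum
of $W_0\eta/W_0\eta^{k-1}$ and $W_0^\perp$. The first summand is zero if $k=2$.
If $k\ge4$, it has $2m$ blocks of size $k-2$, and by \eqref{eq:q} it is not odd
and has the same sign as $W_0$.

By induction, all these numbers depend only on the block sizes, the signs and
the oddness. Starting from the space in the lemma, let $k$ run downwards through
the even integers, apply \eqref{eq:Lambda} $j_k$ times, and pass to the
quotient just described. Stage $k$ begins with $(h,m,\chi)=(h_k,m_k,\chi_k)$,
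and its step $i$ $(0\le i<j_k)$ contributes the factor
\[
\frac{\sigma_k(m_k-i)\,2^{(h_k-ik)-2(m_k-i)-k/2+1}}{1-2^{-(j_k-i)}}.
\]
The product of these is the factor in the statement. At the end, $y=1$ and
$\beta$ is a symmetric form of dimension $2c_1+r$. It is alternating if $r=0$,
and has an orthonormal basis otherwise. In both cases the number of Lagrangians
is well known to be $\prod_{i=1}^{c_0}(2^i+1)$.
\end{proof}

To a pair $(\ell,\alpha)$ we attach the polynomial $z^\ell+1$ if $\ell$ is odd,
two copies of $z^{\ell/2}+1$ if $\ell$ is even and $\alpha=1$, and
$z^\ell+z^{\ell/2}+1$ otherwise. For an irreducible $f\ne z$ in $GF(2)[z]$, let
$f^*$ be its reciprocal polynomial.

\begin{thm}\label{thm:semi}
Let $\sum\ell_i$ be even. Let $\lambda(f)$ be the partition formed by the
nonzero multiplicities of $f$ in the polynomials attached to the pairs
$(\ell_i,\alpha_i)$. Let $r$ be the number of odd $\ell_i$. For
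$k=1,2,4,\ldots$, let $c_k$ be the number of $i$ such that $\alpha_i=1$ and
$\ell_i$ is an odd multiple of $2k$. Then
\[
\Phi_1\Big(\prod_i p_{\ell_i,\alpha_i}\Big)=\Theta(r;c)
\prod_{f=f^*\ne z+1}G_{\lambda(f)}(-2^{(\deg f)/2},-1)
\prod_{\{f,f^*\},\,f\ne f^*}G_{\lambda(f)}(2^{\deg f},1).
\]
\end{thm}
\begin{proof}
We count the Lagrangians of the space $W$ of Lemma~\ref{lem:descent}.
On a cycle of odd length $\ell$, the map $y=g^2$ is cyclic with polynomial
$z^\ell+1$. On a cycle of even length, it has two cyclic summands, with
polynomials $z^{\ell/2}+\alpha$ and $z^{\ell/2}+\overline\alpha$.
Hence the primary component $W_f$ has type $\lambda(f)$.
The pairs $f\ne f^*$ are treated as in Theorem~\ref{thm:lin}.
If $f=f^*\ne z+1$, then $\beta(a,b)+\beta(b,a)=\beta(a(1+y),b)$ is a
nondegenerate symmetric form on $W_f$ giving the same annihilators of
submodules as $\beta$. So Lemma~\ref{lem:herm} applies with the involution
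$z\mapsto z^{-1}$.

Finally, $W_{z+1}$ is an orthogonal sum over the cycles. A cycle of odd length
contributes a space of dimension 1, and a cycle of even length with
$\alpha\ne1$ contributes nothing. If $\alpha=1$ and $\ell$ is an odd multiple of
$2k$, we may take $M$ to be the cyclic shift on the cycle. The vectors fixed by
$\varphi$ are then $(a,a^2,a^4,\ldots)$ with $a\in GF(2^\ell)$, and $\beta$ is
$\Tr(a^2b)$. The $(z+1)$-primary part is the subfield $GF(4^k)$. Since
$GF(2^\ell)$ has odd degree over it, this part is $B_k$.
\end{proof}

\section{Subcodes spanned by codewords of weight 4}
\label{Sec:tetrad}

A {\em tetrad code} is a self-orthogonal code which is spanned by vectors of
weight 4 and has no vector of weight 2. The zero code is included.
By \cite{CPS} (see \cite[Section 11.5]{RS}), apart from zero coordinates, a
tetrad code is a direct sum of {\em components}, each equivalent to one of
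\[
d_{2k}\ (k\ge2),\quad e_5,\quad e_6,\quad e_7,\quad e_8.
\]
The coordinates of $d_{2k}$ are divided into $k$ pairs, and $d_{2k}$ is spanned
by the characteristic vectors of the unions of two pairs. The code $e_6$ is the
$[6,3,4]$ hexacode, $e_5$ is the $[5,2,4]$ code obtained by shortening it, and
$e_7,e_8$ are spanned by the binary $[7,3,4]$ and $[8,4,4]$ codes.
Each component $R$ is equivalent to $R\gamma$. The Hermitian space $R^\perp/R$
has dimension 2 for $d_{2k}$, dimension 1 for $e_5,e_7$, and dimension 0 for
$e_6,e_8$.

Introduce an indeterminate $x_R$ for each code $R$ in this list. For a tetrad
code $S$, let $x^S$ be the product of the $x_R$ over its components.
Let $\psi_\ell$ be the substitution which raises all $x_R$, and a further
indeterminate $t$, to their $\ell$-th powers, and put
$\Exp(u)=\exp\sum_{\ell\ge1}\psi_\ell(u)/\ell$.
For a code $S$ of length $n$, put
$\Aut^\ep(S)=\{g\in\cM_n\gamma^\ep\mid Sg=S\}$, where $\ep$ is read modulo 2.

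For a tetrad code $S$ and $g\in\Aut^\ep(S)$, define a polynomial $w(S,g)$
recursively by
\begin{equation}\label{eq:w}
\sum_{S'\subseteq S,\ S'g=S'}w(S',g)=x^S,
\end{equation}
where $S'$ runs over tetrad codes. The poset of these $S'$ is a direct product
over the cycles of $g$ on the components of $S$. For a cycle of length $\ell$
through a component $R$, the factor is the poset of $g^\ell$-invariant tetrad
subcodes of $R$, and it contributes $\psi_\ell(x^{S'\cap R})$ to $x^{S'}$.
Therefore
\begin{equation}\label{eq:mult}
w(S,g)=\prod_{\text{cycles}}\psi_\ell\big(w(R,g^\ell)\big).
\end{equation}

We shall use P\'olya's identity
\begin{equation}\label{eq:polya}
\sum_{m\ge0}\frac1{m!}\sum_{\rho\in\Sym(m)}\ \prod_{\text{cycles $c$ of }\rho}
f_{|c|}=\exp\sum_{\ell\ge1}\frac{f_\ell}{\ell}
\end{equation}
in the following way. A uniformly random element $g$ of a wreath product with
$\Sym(m)$ induces a uniformly random permutation of the $m$ factors. Given this
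permutation, the maps induced by $g^\ell$ on one factor from each cycle are
independent and uniformly distributed. So \eqref{eq:polya} evaluates the average
of a product over the cycles, where $f_\ell$ is the average for one cycle of
length $\ell$. The same holds for $\Aut^\ep(R\oplus\cdots\oplus R)$, with $R$
indecomposable and equivalent to $R\gamma$. In this case $g^\ell$ is uniformly
distributed in $\Aut^{\ep\ell}(R)$.

Let $K(R)$ be the kernel of the action of $\Aut^0(R)$ on $R^\perp/R$, and put
\[
D=1+t^2+\sum_{k\ge2}x_{d_{2k}}t^{2k}.
\]

\begin{lem}\label{lem:avg}
For each component $R$, the average of $w(R,g)$ over a coset of $K(R)$ in
$\Aut^0(R)\cup\Aut^1(R)$ is a polynomial $w_R$ which does not depend on the
coset. These polynomials are determined by
\begin{equation}\label{eq:wd}
\Exp\Big(t^2+\sum_{k\ge2}w_{d_{2k}}t^{2k}\Big)=D
\end{equation}
and
\begin{equation}\label{eq:we}
\begin{aligned}
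w_{e_5}&=x_{e_5}-x_{d_4},&\qquad w_{e_6}&=x_{e_6}-x_{d_6}-x_{e_5}+x_{d_4},\\
w_{e_7}&=x_{e_7}-x_{d_6},& w_{e_8}&=x_{e_8}-x_{d_8}-x_{e_7}+x_{d_6}.
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
In $d_{2k}$, $e_7$ and $e_8$, every vector of weight 4 is a multiple of a binary
vector. Thus the tetrad subcodes of $d_{2k}$ correspond to the partitions of the
set of $k$ pairs, a part of size $j\ge2$ giving a component $d_{2j}$.
We have $w(d_4,g)=x_{d_4}-1$ for all $g$. If $k\ge3$, every $g$ permutes the
pairs, and $w(d_{2k},g)$ depends only on this permutation. The space
$d_{2k}^\perp/d_{2k}$ is spanned by
\begin{equation}\label{eq:glue}
a=(1,0,1,0,\ldots,1,0),\qquad b=(1,1,0,0,\ldots,0,0).
\end{equation}
So $K(d_{2k})$ contains the permutations of the pairs which preserve the order
within each pair. Hence the average over any coset is the average over
$\Sym(k)$.

Now average \eqref{eq:w} for $S=d_{2k}$ over $\Sym(k)$, and group the set
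partitions into orbits. The orbit with $m_j$ parts of size $j$ contributes the
average of \eqref{eq:mult} over its stabilizer
$\prod_j\Sym(j)\wr\Sym(m_j)$. Multiplying by $t^{2k}$ and summing, we obtain
\eqref{eq:wd} from \eqref{eq:polya}. In particular,
\begin{equation}\label{eq:small}
\begin{gathered}
x_{d_4}=1+w_{d_4},\qquad x_{d_6}=x_{d_4}+w_{d_6},\\
x_{d_8}=x_{d_6}+\tfrac12\big(w_{d_4}^2+\psi_2(w_{d_4})\big)+w_{d_8}.
\end{gathered}
\end{equation}

\begin{table}[thb]
\caption{Proper nonzero tetrad subcodes of $e_5,\ldots,e_8$}
\label{Tab:sub}
\begin{center}
\begin{tabular}{|c|c|cccccc|}
\hline
$R$ & Group & $d_4$ & $d_6$ & $e_5$ & $d_4\oplus d_4$ & $d_8$ & $e_7$\\
\hline
$e_5$ & $\Alt(5)$ & 5 &&&&&\\
$e_6$ & $\Alt(6)$ & 15 & 15 & 6 &&&\\
$e_7$ & $GL(3,2)$ & 7 & 7 &&&&\\
$e_8$ & $AGL(3,2)$ & 14 & 28 && 7 & 7 & 8\\
\hline
\end{tabular}
\end{center}
\end{table}

Let $R$ be one of $e_5,\ldots,e_8$, taken in this order. Since
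$\dim R^\perp/R\le1$, the group $\Aut^0(R)$ is generated by $K(R)$ and the
scalars. So both induce the same group on the coordinates. This group and the
tetrad subcodes of $R$ are listed in Table~\ref{Tab:sub}. In $e_6$, the subcodes
$d_4,d_6,e_5$ correspond to the pairs of coordinates, the partitions into three
pairs, and the coordinates. In $e_7$ and $e_8$, the tetrad subcodes are the
spans of the binary subcodes, except the span of the all-one vector. In each
case, $K(R)$ is transitive on the subcodes of each kind.

Average \eqref{eq:w} for $R$ over a coset of $K(R)$. By transitivity, the
subcodes equivalent to $S'$ together contribute the average of $w(S',g)$ over
the elements of the coset which fix $S'$. Suppose that $S'$ has one component.
An element of $K(S')$, extended by the identity, moves every vector of
$S'^\perp\supseteq R^\perp$ by a vector of $S'$. Hence $K(S')\subseteq K(R)$, and
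the elements in question form a union of cosets of $K(S')$. The contribution is
therefore $w_{S'}$. For $S'=d_4\oplus d_4\subseteq e_8$, half of these elements
interchange the two components, and the contribution is
$\frac12(w_{d_4}^2+\psi_2(w_{d_4}))$. With \eqref{eq:small}, we obtain for every
coset
\begin{align*}
x_{e_5}&=x_{d_4}+w_{e_5},& x_{e_6}&=x_{d_6}+w_{e_5}+w_{e_6},\\
x_{e_7}&=x_{d_6}+w_{e_7},& x_{e_8}&=x_{d_8}+w_{e_7}+w_{e_8}.
\end{align*}
This is \eqref{eq:we}.
\end{proof}

\section{The enumeration of quaternary self-dual $[n,n/2]$ codes}
\label{Sec:main}

For a self-dual code $C$ of minimum weight at least 4, let $n(C)$ be its length
and $S(C)$ the subcode spanned by its codewords of weight 4. Put
\[
F_\ep=\sum_C t^{n(C)}x^{S(C)},
\]
where $C$ runs over representatives of the equivalence classes of such codes
for which $C\gamma^\ep$ is equivalent to $C$. The code of length 0 contributes
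the term 1. Thus $F_0$ enumerates the equivalence classes, and $(F_0+F_1)/2$
enumerates the weak equivalence classes.

With $\alpha$ running over $GF(4)^*$, define
\begin{gather*}
P_\ell=\frac13\sum_\alpha p_{\ell,\alpha},\qquad
Y_\ell=\frac{P_\ell^2+P_{2\ell}}2,\\
Z_\ell=\frac16\sum_\alpha p_{\ell,\alpha}^2+
\begin{cases}
\frac12P_{2\ell}&\text{if $\ep\ell$ is even},\\[2pt]
\frac12p_{2\ell,1}&\text{if $\ep\ell$ is odd}.
\end{cases}
\end{gather*}
Using the polynomials given by \eqref{eq:wd} and \eqref{eq:we}, put
\begin{align*}
u_0&=w_{e_6}t^6+w_{e_8}t^8,& u_1&=t+w_{e_5}t^5+w_{e_7}t^7,\\
u_2&=w_{d_4}t^4,& u_3&=\sum_{k\ge3}w_{d_{2k}}t^{2k}.
\end{align*}
We apply $\Phi_\ep$ coefficientwise to series in $t$ and the $x_R$. Its values
are given by Theorems~\ref{thm:lin} and~\ref{thm:semi}.

\begin{thm}\label{thm:main}
For $\ep=0,1$,
\[
F_\ep=\frac1D\,\Phi_\ep\bigg(\exp\sum_{\ell\ge1}
\frac{\psi_\ell(u_0)+\psi_\ell(u_1)P_\ell+\psi_\ell(u_2)Y_\ell
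+\psi_\ell(u_3)Z_\ell}{\ell}\bigg).
\]
\end{thm}
\begin{proof}
We evaluate in two ways the series
\[
\Omega=\sum_{n\ge0}\frac{t^n}{|\cM_n|}\sum_{(g,S,C)}w(S,g).
\]
Here $g\in\cM_n\gamma^\ep$, $C$ is a self-dual code of length $n$, $S$ is a
tetrad subcode of $C$, and $g$ fixes both $S$ and $C$.

First we group the triples by the equivalence class of $C$. The set
$\Aut^\ep(C)$ is empty unless $C\gamma^\ep$ is equivalent to $C$, and then it is
a coset of $\Aut^0(C)$. In that case the class contributes $t^n$ times the
average of $\sum_Sw(S,g)$ over $g\in\Aut^\ep(C)$.
Let $C_2=\langle(1,1)\rangle$. The codewords of weight 2 span a direct summand,
so we may write $C=mC_2\oplus C'$, where $C'$ has no codeword of weight 2.
The integer $m$ and the class of $C'$ are determined by $C$, we have
$\Aut^\ep(C)=\Aut^\ep(mC_2)\times\Aut^\ep(C')$, and every codeword of weight 4
lies in one of the two summands. So the average is the product of the
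corresponding averages for $mC_2$ and $C'$. The second is $x^{S(C')}$ by
\eqref{eq:w}.

To find the first, identify $mC_2$ with $GF(4)^m$, halving the weights.
A tetrad subcode becomes a subspace which is spanned by vectors of weight 2 and
has no vector of weight 1. After scaling the coordinates, it is the direct sum
of the zero-sum subspaces on the parts of a partition of $\{1,\ldots,m\}$. So the
orbits of $\Aut^0(mC_2)$ on tetrad subcodes correspond to the orbits of
$\Sym(m)$ on set partitions. The elements of $\Aut^\ep(mC_2)$ fixing the subcode
map onto the stabilizer of the partition, with fibers of equal size. The average
is therefore the one computed for $d_{2m}$ in the proof of Lemma~\ref{lem:avg}.
It equals $x_{d_{2m}}$ for $m\ge2$, and 1 for $m\le1$. Thus
\[
\Omega=D\,F_\ep.
\]

Next we group the triples by the equivalence class of $S$. Every $S$ is
equivalent to $S\gamma$. Its class contributes $t^n$ times the average over
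$g\in\Aut^\ep(S)$ of $w(S,g)$ multiplied by the number of $g$-invariant
self-dual subspaces of $S^\perp/S$.
Regard each zero coordinate of $S$ as an additional component $R$ of length 1,
with $w(R,g)=w_R=1$. Then the classes of $S$ are the finite multisets of
components, and $S^\perp/S$ is the orthogonal sum of the spaces $R^\perp/R$.
Choose an orthonormal basis in each of these spaces. In dimension at most 2,
every vector of norm 1 has weight 1. Hence $g$ acts on $S^\perp/S$ as a monomial
matrix times $\gamma^\ep$, and the number of invariant self-dual subspaces is the
value of $\Phi_\ep$ on the monomial recording its cycle type.

This monomial and $w(S,g)$ are both products over the cycles of $g$ on the
components. Consider a cycle of length $\ell$ through $R$, so that $h=g^\ell$ is
uniformly distributed in $\Aut^{\ep\ell}(R)$. A cycle $(j,\alpha)$ of $h$ on
$R^\perp/R$ gives a cycle $(j\ell,\alpha)$ of $g$ on $S^\perp/S$.
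By Lemma~\ref{lem:avg}, the average of $w(R,h)$ over the elements with any given
action on $R^\perp/R$ is $w_R$. So the average for this cycle is
$\psi_\ell(w_Rt^{n(R)})$ times the average $I_\ell(R)$ of the product of the
$p_{j\ell,\alpha}$. We compute $I_\ell(R)$ in each case.

If $R$ is $e_6$ or $e_8$, then $I_\ell(R)=1$.
If $R$ is a zero coordinate, $e_5$ or $e_7$, then $h$ has a single cycle
$(1,\alpha)$. Since $\Aut^0(R)$ contains the scalars, $\alpha$ is uniformly
distributed, and $I_\ell(R)=P_\ell$.

If $R=d_4$, then $\Sym(4)$ induces all six permutations of the three isotropic
points of $R^\perp/R$. Together with the scalars, it generates the group $\cM_2$
of order 18. Hence the action of $h$ is uniformly distributed in
$\cM_2\gamma^{\ep\ell}$, and $I_\ell(R)=Y_\ell$.

If $R=d_{2k}$ with $k\ge3$, then $h$ fixes the isotropic point spanned by the
vector $b$ of \eqref{eq:glue}. Choose the orthonormal basis $v_1,v_2$ so that
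$b=v_1+v_2$. The stabilizer of this point in $\cM_2$ has order 6. It is induced
by the scalars and the transposition of the first two coordinates, which maps
$a$ to $a+b$. Hence $h$ maps $(v_1,v_2)$ to $(\alpha v_1,\alpha v_2)$ or to
$(\alpha v_2,\alpha v_1)$, and the six possibilities are equally likely.
The first kind gives $p_{\ell,\alpha}^2$. For the second kind, $v_1h^2$ is
$\alpha^2v_1$ if $\ep\ell$ is even, and $\overline\alpha\alpha v_1=v_1$ if
$\ep\ell$ is odd. Thus $I_\ell(R)=Z_\ell$.

Applying \eqref{eq:polya} to the copies of each $R$, we obtain
\[
\Omega=\Phi_\ep\bigg(\prod_R\exp\sum_{\ell\ge1}
\frac{\psi_\ell(w_Rt^{n(R)})I_\ell(R)}{\ell}\bigg),
\]
and the theorem follows.
\end{proof}

Let $N^0_d(n)$ be the number of inequivalent self-dual codes of length $n$ and
minimum weight at least $d$, and let $N^1_d(n)$ be the number of these which are
equivalent to their conjugates. We put $N_d^\ep(0)=1$. The number of weak
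equivalence classes is $(N_d^0(n)+N_d^1(n))/2$.

\begin{cor}\label{cor:d}
For $\ep=0,1$, we have $N_4^\ep(n)=N_2^\ep(n)-N_2^\ep(n-2)$ for $n\ge2$, and
\begin{align*}
\sum_{n\ge0}N^\ep_2(n)t^n&=
\Phi_\ep\bigg(\exp\sum_{\ell\ge1}\frac{t^\ell P_\ell}{\ell}\bigg),\\
\sum_{n\ge0}N^\ep_6(n)t^n&=\frac1{1+t^2}\,
\Phi_\ep\bigg(\exp\sum_{\ell\ge1}
\Big(\frac{t^\ell P_\ell}{\ell}-\frac{t^{4\ell}(P_\ell^2+P_{2\ell})}{2\ell}\Big)
\bigg).
\end{align*}
\end{cor}
\begin{proof}
The first relation follows from the decomposition $C=mC_2\oplus C'$.
Setting an indeterminate $x_R$ equal to 0 or 1 commutes with $\psi_\ell$.
If all $x_R=1$, then $D=1/(1-t^2)$, all $w_R$ vanish, and
$F_\ep=\sum N_4^\ep(n)t^n$. This gives the formula for $N_2^\ep$.
If all $x_R=0$, then $F_\ep=\sum N_6^\ep(n)t^n$ and $D=1+t^2=\Exp(t^2-t^4)$.
By \eqref{eq:wd} and \eqref{eq:we}, $w_{d_4}=-1$ and all other $w_R$ vanish.
This gives the formula for $N_6^\ep$.
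\end{proof}

The terms of degree at most $n$ in $t$ in Theorem~\ref{thm:main} involve only
monomials $\prod p_{\ell_i,\alpha_i}$ with $\sum\ell_i\le n$, and monomials $x^S$
with $S$ of length at most $n$. There are $\exp(O(\sqrt n))$ of these. The sums in
\eqref{eq:G} and Lemma~\ref{lem:theta} are indexed by partitions of integers not
exceeding $n$. Hence all the numbers for length $n$ are obtained in
$\exp(O(\sqrt n))$ arithmetic operations.

As an illustration, Table~\ref{Tab:6} gives the values of $\Phi_\ep$ on
$P_\rho=\prod_iP_{\rho_i}$ for the partitions $\rho$ of 6, together with the order
$z_\rho$ of the centralizer of a permutation of type $\rho$.
For both values of $\ep$ we find
$N_2^\ep(6)=\sum_\rho\Phi_\ep(P_\rho)/z_\rho=2$, corresponding to $3C_2$ and $e_6$.
The values of $\Phi_\ep$ on $P_1^4$, $P_1^2P_2$, $P_2^2$ are $3,1,3$, so the last
formula gives $N_6^\ep(6)+N_6^\ep(4)=2-\Phi_\ep(Y_1^2)=0$, in agreement with
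\cite{MOSW}.

\begin{table}[thb]
\caption{The values $\Phi_\ep(P_\rho)$ for length $6$}
\label{Tab:6}
\begin{center}
{\small
\begin{tabular}{|c|ccccccccccc|}
\hline
$\rho$ & $1^6$ & $2\,1^4$ & $2^21^2$ & $2^3$ & $3\,1^3$ & $3\,2\,1$ & $3^2$ &
$4\,1^2$ & $4\,2$ & $5\,1$ & $6$\\
\hline
$z_\rho$ & 720 & 48 & 16 & 48 & 18 & 6 & 18 & 8 & 8 & 5 & 6\\
$\Phi_0$ & 17 & 3 & 5 & 7 & 2 & 0 & 5 & 1 & 3 & 2 & 1\\
$\Phi_1$ & 15 & 5 & 3 & 9 & 0 & 2 & 3 & 3 & 1 & 0 & 3\\
\hline
\end{tabular}
}
\end{center}
\end{table}

To separate minimum weight 6 from minimum weight 8 in the same way, one would
need a description of the self-orthogonal codes spanned by vectors of weight 6.
We do not know such a description.

\section{Codes spanned by generalized Hadamard matrices $H(\mu,3)$}
\label{Sec:GH}

A {\em generalized Hadamard matrix} $H(\mu,3)$ is a matrix of order $n=3\mu$ with
entries in $GF(4)^*$ such that the entrywise quotient of any two distinct rows
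takes each value $\mu$ times. The columns then have the same property.
By \cite[Theorem 5]{HLMT}, if $n\equiv2\pmod4$, the rows span a self-dual code of
minimum weight at least 4.

\begin{thm}\label{thm:GH}
Let $C$ be the code spanned by an $H(\mu,3)$ of order $n\equiv2\pmod4$. Then every
component of $S(C)$ is equivalent to $d_4$, $d_6$, $e_5$ or $e_6$.
The code $C$ has at most $15n/2$ codewords of weight $4$, with equality if and
only if it is a direct sum of hexacodes.
\end{thm}
\begin{proof}
Suppose that $C$ contains a binary vector of weight 4. The four entries of any row
on its support have sum 0, so up to order they are $\alpha,\alpha,\beta,\beta$.
The number of pairs of equal entries among them is 6 if $\alpha=\beta$, and 2
otherwise. Two columns agree in one third of the rows, so the average of this
number is 2. Hence $\alpha\ne\beta$ in every row.

Every component not listed in the theorem contains $d_8$ or $e_7$. After scaling
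the columns, we may assume that this subcode has its binary form.
For $d_8$, take a row which is constant on the first pair. By the above, it is
constant on each of the four pairs, with four distinct values in $GF(4)^*$. This
is impossible.
For $e_7$, fix a row and consider the set of those of the seven coordinates where
it takes a given value. This set meets the support of each codeword of weight 4 in
0 or 2 points. So it supports a word of the binary $[7,4,3]$ Hamming code, and it
contains no support of a word of weight 4. Its size is therefore 0 or 3. But three
such sets cannot partition seven coordinates.

The codes $d_4,d_6,e_5,e_6$ have $3,9,15,45$ codewords of weight 4, respectively.
The ratio of this number to the length is at most $15/2$, with equality only for
$e_6$. This proves the last assertion.
\end{proof}

The bound is attained for every $n=6\cdot3^j$. Indeed, $H(2,3)$ spans $e_6$ and
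$H(1,3)$ is invertible over $GF(4)$, so the Kronecker product of $H(2,3)$ with $j$
copies of $H(1,3)$ spans a direct sum of $3^j$ hexacodes.
For every length, the number of inequivalent self-dual codes which satisfy the
necessary condition of Theorem~\ref{thm:GH} is obtained from $F_0$ by setting
$x_{d_4}=x_{d_6}=x_{e_5}=x_{e_6}=1$ and all other $x_R=0$.

\end{document}
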